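\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\cC{\mathcal C}
\newcommand\lo{{\hat 0}}
\newcommand\hi{{\hat 1}}
\newcommand\del{\partial}
\newcommand\minus{\smallsetminus}
\renewcommand\phi{\varphi}
\DeclareMathOperator\cone{cone}

\begin{document}

\title[Hilbert syzygy theorems for tame modules]
{Hilbert syzygy theorems\\ for tame modules over posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tame module over a poset has a finite resolution by upset modules, but
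the known construction does not bound its length, even over~$\RR^2$.
Uniform bounds are proved here without any hypothesis on the shapes of the
constant regions. Every tame module over $\RR^2$ or~$\ZZ^2$, or over any
poset of order dimension two, has finite upset and downset resolutions of
length at most~$2$, the upper bound conjectured by Miller. Every tame module
over~$\RR^n$ has such resolutions of length at most $n+1$ once the positive
cone is narrowed by an arbitrarily small amount. In the second theorem the
short upset resolution can be made to map to any given finite one, and in
characteristic~$0$ the bound $n+1$ is then optimal. Both theorems come from
one construction, which resolves a module on an unbounded number of tiles
and folds the result onto a complex of bounded size.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Overview}

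Hilbert's syzygy theorem makes two assertions about a finitely generated
graded module over a polynomial ring in $n$ variables: it has a finite free
resolution, and length $n$ suffices. Multiparameter persistent homology
leads to modules over $\RR^n$ and~$\ZZ^n$ that are far from finitely
generated. For these, Miller replaced finite generation by tameness and free
modules by upset modules, and he proved the first assertion
\cite[Theorem~7.12]{Mil19}; see also \cite[Theorem~6.12]{Mil20a}. As for the
second, he conjectured that the greatest length needed over a polyhedral
group equals the rank of the group, adding that the rank might be only an
upper bound \cite[Conjecture~14.6 and Remark~14.7]{Mil17}. Geist and Miller
record that no universal bound of any size was known
\cite[\S1]{GM23}, citing \cite[Remark~13.15]{Mil20b}.

This paper proves two uniform bounds, both for all tame modules.
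\begin{itemize}
\item
In two parameters, Hilbert's bound holds: every tame module has finite upset
and downset resolutions of length at most~$2$ (Theorem~\ref{t:two}).
\item
In $n$ parameters, length $n+1$ suffices after an arbitrarily small linear
change of parameters (Theorem~\ref{t:n}). Concretely, if $M$ is a tame
$\RR^n$-module and $A$ is any invertible matrix with positive entries, then
the bound holds for the module $x \mapsto M_{Ax}$.
\end{itemize}
The short resolutions in the second result can be chosen to refine any given
finite resolution, and in characteristic~$0$ this cannot always be done with
length~$n$ (Theorem~\ref{t:sharp}).

\subsection{Motivation and examples}

A tame module is pulled back from a finite poset~$P$. Miller's resolutions
are obtained by embedding $P$ in some $\ZZ^m$ and resolving there. The
number $m$ has nothing to do with the number of parameters.

\begin{example}
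Write a letter from $\{1,\dots,m\}$ at each point $(i,-i) \in \ZZ^2$, in
such a way that every finite word appears somewhere along this antidiagonal.
Send each $q \in \ZZ^2$ to the set of letters written below~$q$. This is a
poset morphism onto the Boolean lattice of rank~$m$, so every
finite-dimensional module over that lattice yields a tame $\ZZ^2$-module.
The resolutions supplied by the lattice can have length~$m$. Free
resolutions over $\ZZ^2$, on the other hand, generally need infinitely many
summands here.
\end{example}

The problem is to be short and finite at once. Over $\RR^n$ the boundaries
of the constant regions can cross infinitely often and at infinitely many
scales, so no finite grid captures the module.

\subsection{Earlier bounds}

Finitely presented $\RR^n$-modules reduce to Hilbert's theorem
\cite[\S2]{LW15}. The ring of polynomials with real exponents has global
dimension $n+1$ \cite{GM23}, but projective resolutions of tame modules
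usually have infinitely many summands.

Another line of work resolves finitely presented modules by interval modules
under a stronger, relative notion of exactness. The global dimension
relative to hooks is $2n-2$ \cite{BOOS}. Relative to all intervals,
resolutions are finite \cite{BDHS} but of unbounded length already
over~$\RR^2$ \cite[Example~7.24]{BBH}; see \cite{Aok26} for finite planar
grids. The resolutions in this paper are exact in the ordinary sense, and
the modules need not be finitely presented.

Passing to a cone inside the interior of the positive cone has a precedent
in the stratification conjecture of Kashiwara and Schapira
\cite[Conjecture~3.17]{KS17}.

\subsection{Tiling and folding}

The proofs run by induction on the size of~$P$. The parameter space is cut
into tiles, each of which splits into two parts that omit an element of~$P$.
Resolutions over the tiles are glued as in the usual Mayer--Vietoris
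construction \cite{Seg68}. An intersection of $k+1$ tiles contributes with a
homological shift of~$k$, but it has codimension at least~$k$, so gluing
does not raise the bound.

The number of tiles is uncontrolled. To restore finiteness, tiles are
colored and summands of the same local type are identified. If a parameter
does not map to the greatest element of~$P$, then the tiles relevant to it
have distinct colors, so the identifications do not affect it. Over the
remaining parameters the identifications create homology, but it is constant
and lies in low degrees, so one more layer of summands removes it.

The tiles in $n$ parameters adapt Whitney's decomposition \cite{Whi34}.
Identifying tiles by local type is an idea familiar from tiling theory
\cite{AP98}, and the greedy induction in the plane is in the spirit of
factorization arguments for words \cite{Sim90}.

\subsection{Scope}

In the plane, the upper bound in Miller's conjecture is proved; whether
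length~$1$ always suffices is not decided. For $n \geq 3$, no bound is
claimed for arbitrary tame modules with the cone left unchanged. The upsets
constructed here need not be semialgebraic or piecewise linear when the
module is.

\section{Templates and models}

\subsection{Resolutions and encodings}

Fix a field~$\kk$. Complexes are bounded chain complexes in nonnegative
degrees, of finite dimension at each poset element. The shift $E[k]$ raises
degrees by~$k$. For $p \preceq p'$, write $H_i(E_{p'},E_p)$ for the homology
of the mapping cone of $E_p \to E_{p'}$.

A \emph{labeling} of a poset $Q$ is a poset morphism $\pi: Q \to P$ with $P$
finite. A $Q$-module is \emph{tame} exactly when it is isomorphic to a
pullback $\pi^*H$ of a finite-dimensional $P$-module along a labeling
\cite[Theorem~4.22]{Mil19}; this may be taken as the definition. For an
upset or downset $U$, the module $\kk[U]$ is $\kk$ on~$U$, with identity
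maps, and $0$ elsewhere. A \emph{finite upset resolution} is a resolution
with finitely many summands in total, all of them upset modules, in which
each component $\kk[U] \to \kk[U']$ of the differential acts by a single
scalar \cite[Definition~7.1]{Mil19}. Downset resolutions over $Q$ are the
vector space duals of upset resolutions over the opposite poset.

\begin{lemma}\label{l:extend}
Every tame module over a subposet $Q \subseteq Q'$ is the restriction of a
tame $Q'$-module.
\end{lemma}
\begin{proof}
Given $\pi^*H$, label $q' \in Q'$ by the downset of $P$ generated by
$\{\pi(q) \mid q \in Q,\ q \preceq q'\}$. Assign to each downset of $P$ the
colimit of $H$ over it. For $q \in Q$ the downset has greatest element
$\pi(q)$, so the colimit is~$H_{\pi(q)}$.
\end{proof}

It helps to separate the linear algebra in a resolution from its upsets.

\begin{defn}
Fix a complex $E$ of modules over a finite poset~$P$.
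\begin{enumerate}
\item
A \emph{template} over $E$ is a complex $Y$ of vector spaces with a finite
homogeneous basis of \emph{cells}. Each cell $b$ has a \emph{label}
$\mu(b) \in P$ and a chain $\phi(b) \in E_{\mu(b)}$ of the same degree. These
satisfy $\mu(b') \preceq \mu(b)$ whenever $b'$ occurs in $\del b$, and
$\del\phi(b) = \phi(\del b)$ in~$E_{\mu(b)}$.
\item
A \emph{realization} of $Y$ along a labeling $\pi: Q \to P$ assigns to each
cell a possibly empty upset $U_b \subseteq Q$ on which $\pi \succeq \mu(b)$,
with $U_b \subseteq U_{b'}$ whenever $b'$ occurs in~$\del b$. Write $Y(q)$
for the span of the cells with $q \in U_b$; these are \emph{present} at~$q$.
\item
A realization is a \emph{model} of $E$ along $\pi$ if
$\phi: Y(q) \to E_{\pi(q)}$ is a quasi-isomorphism for all $q \in Q$.
\end{enumerate}
Subcomplexes of templates are always spanned by cells.
\end{defn}

A model is thus a complex $\bigoplus_b \kk[U_b]$ with a quasi-isomorphism
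to~$\pi^*E$. When $E$ is a module, it is a finite upset resolution
of~$\pi^*E$.

\subsection{Operations on models}

\begin{lemma}[Attaching cells]\label{l:attach}
Fix a template $Z$ over $E$, realized along~$\pi$. Let $P'$ be a set of pairs
$(p,X)$, ordered componentwise, where $p \in P$ and $X$ is a subcomplex of
$Z$ with labels $\preceq p$. Assume that $\pi'(q) = (\pi(q),Z(q))$ lies in
$P'$ for all~$q$, and set $E'_{(p,X)} = \cone(X \to E_p)$.

Every template $Y$ over $E'$ determines a template $Z \oplus Y$ over $E$
with subcomplex $Z$ and quotient~$Y$. Every realization of $Y$ along $\pi'$
gives a realization of $Z \oplus Y$ along~$\pi$, and
$$
 \cone\bigl((Z \oplus Y)(q) \to E_{\pi(q)}\bigr)
 \cong \cone\bigl(Y(q) \to E'_{\pi'(q)}\bigr).
$$
In particular, if $Y$ is a model then so is $Z \oplus Y$.
\end{lemma}
\begin{proof}
The differential of $E'$ is $(e,x) \mapsto (\del e + \phi x, -\del x)$. If a
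cell $b$ of $Y$ has label $(p,X)$ and chain $(e,x)$, then give it the label
$p$, the chain $e$, and the boundary $\del_Y b - x$. The assertions follow
by substitution.
\end{proof}

A special case recurs. Suppose that $Z$ has labels $\preceq p$, and that
$Z(q) = Z$ and $\pi(q) \succeq p$ throughout an upset~$U$. Attach one cell,
with label $p$ and upset~$U$, for each element in a basis for the homology
of $\cone(Z \to E_p)$. Call this \emph{filling} along~$U$. It produces a
quasi-isomorphism at the points of $U$ labeled~$p$ and changes nothing
outside of~$U$.

\begin{lemma}\label{l:adjust}
Fix a labeling $\pi: Q \to P$ and a template $Y$ over~$E$.
\begin{enumerate}
\item\label{i:trim}
If $\pi^*E$ is acyclic on a downset $D$, then removing $D$ from every upset
of a model leaves a model.
\item\label{i:saturate}
Let $Q$ be upward directed. Once cells with empty upsets are discarded from
a model, all cells are present at some point. Adding to every upset the
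fiber over the greatest element of $\pi(Q)$ then leaves a model.
\item\label{i:compact}
If $Q$ is a directed union of subposets, on each of which $Y$ can be
realized as a model, then $Y$ can be realized as a model on~$Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, finitely many nonempty upsets
have a common point, which can be taken to have the greatest label. For the
third, choose an ultrafilter on the directed family of subposets that
contains all of its tails. Put $q$ in $U_b$ if $b$ is present at $q$ for
almost all members of the family. There are finitely many cells, so for each
$q$ the resulting $Y(q)$ agrees with that of almost all members. Every
condition on a model involves at most two points and is therefore inherited.
\end{proof}

\subsection{Height and length}

\begin{defn}\label{d:length}
Fix a finite poset~$P$.
\begin{enumerate}
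\item
A complex $E$ of $P$-modules has \emph{height at most $a$}, where $a \geq 0$,
if $H_i(E_p) = 0$ and $H_i(E_{p'},E_p) = 0$ for all $i > a$ and all
$p \preceq p'$.
\item
A class $\cC$ of labelings with values in~$P$, whose domains may vary, has
\emph{length at most~$\ell$} if, for every $a$ and every $E$ of height at
most~$a$, a single template over $E$ in degrees at most $a + \ell$ can be
realized as a model along each member of~$\cC$.
\end{enumerate}
\end{defn}

Finitely many templates are as good as one: take their direct sum and give
empty upsets to unused cells. Hence length at most $\ell$ is preserved by
finite unions of classes. It is also preserved when $P$ is viewed as a
subposet of a larger poset.

\begin{example}\label{e:height}
A complex whose only homology is $H_0$ has height at most~$1$. It has
height~$0$ if the structure maps of $H_0$ are injective.
\end{example}

\begin{example}\label{e:cone}
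Let $E$ have height at most~$a$, and let $Z \to E_p$ be a quasi-isomorphism.
Then $p' \mapsto \cone(Z \to E_{p'})$, for $p' \succeq p$, has height at
most~$a$ and is acyclic at~$p$. Indeed, its homology is $H(E_{p'},E_p)$, and
its relative homology agrees with that of~$E$.
\end{example}

\begin{lemma}\label{l:chain}
The labelings of chains with values in $P$ form a class of length~$0$.
\end{lemma}
\begin{proof}
Let $p_1 \prec \dots \prec p_m$ be the labels that occur. Fill successively
along the upsets $\{\pi \succeq p_i\}$. The cells correspond to bases of
$H(E_{p_1})$ and the $H(E_{p_i},E_{p_{i-1}})$. The template depends only on
the chain $p_1,\dots,p_m$ in~$P$.
\end{proof}

\section{Folding}

In this section $P$ has a least element $\lo$ and a greatest element~$\hi$.
A labeling $\pi: Q \to P$ has \emph{bottom} $D = \pi^{-1}(\lo)$, \emph{top}
$T = \pi^{-1}(\hi)$, and \emph{middle} $S = Q \minus (D \cup T)$. Every
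interval $[s,q]$ with endpoints in $S$ is contained in~$S$.

The next definition includes a sequence of partial orders. They all coincide
in Section~\ref{s:two}; in Section~\ref{s:n} they come from successively
narrower cones.

\begin{defn}\label{d:tiling}
A \emph{tiling} of $\pi: Q \to P$ of dimension $d$ with $\kappa$ colors
consists of
\begin{itemize}
\item
partial orders $\preceq_0,\dots,\preceq_{d+1}$ on $Q$, each containing the
next as a relation, such that $\pi$ is monotone for $\preceq_0$ and
$\preceq_{d+1}$ is the given order~$\preceq$; and
\item
a family of subsets $A_i \subseteq Q$, called \emph{tiles}, each with a color
in $\{1,\dots,\kappa\}$.
\end{itemize}
A \emph{simplex} is a nonempty set $I$ of indices such that
$A_I = \bigcap_{i \in I} A_i$ meets~$S$. The following are required to hold
for the order~$\preceq$.
\begin{enumerate}
\item\label{i:retract}
Each simplex $I$ has at most $d+1$ elements, $A_I$ is upward directed, and
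for each $q \in Q$ the set $\{s \in A_I \mid s \preceq q\}$ is empty or has a
greatest element~$r_I(q)$.
\item\label{i:nerve}
For $s \preceq q$ in $S$, the simplices $I$ such that $A_I$ meets $[s,q]$
form a contractible simplicial complex.
\item\label{i:colors}
For each $q \in S$, the tiles that meet $\{s \in S \mid s \preceq q\}$ have
distinct colors.
\end{enumerate}
\end{defn}

\begin{thm}[Folding]\label{t:fold}
Fix $P$, $d$, and~$\kappa$. Let $\cC$ be a class of labelings with values
in~$P$, each equipped with a tiling of dimension $d$ with $\kappa$ colors.
Assume the following, where tiles and simplices range over all of these
tilings.
\begin{enumerate}
\item[(a)]
The restrictions of the labelings to their tiles, ordered by $\preceq_1$,
form a class of length at most $d+1$.
\item[(b)]
For $1 \leq k \leq d$ and every finite poset $P'$, the $\preceq_k$-monotone
maps $A_I \to P'$ with $|I| = k+1$, viewed as labelings of
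$(A_I,\preceq_{k+1})$, form a class of length at most $d+1-k$.
\end{enumerate}
Then $\cC$ has length at most $d+1$.
\end{thm}
\begin{proof}
Fix $E$ of height at most~$a$. Begin with cells for a basis of $H(E_\lo)$,
with label $\lo$ and upset~$Q$. By Lemma~\ref{l:attach} and
Example~\ref{e:cone}, this reduces the proof to the case where $E_\lo$ is
acyclic. Fix $\pi \in \cC$.

\medskip\noindent\emph{Step 1: local models.}
The vertices of a simplex $I$ have distinct colors by
Definition~\ref{d:tiling}.\ref{i:colors}. Let $\Delta_I$ be the simplicial
chain complex of the full simplex on its set $c(I)$ of colors, and let
$\del\Delta_I$ be that of the boundary.

By induction on $|I| = k+1$, construct a template
$Z_I = \bigoplus_{\varnothing \neq J \subseteq I} Y_J$ over
$\Delta_I \otimes E$, extending the templates $Z_J$ for $J \subsetneq I$,
along with a $\preceq_{k+1}$-upset $V_b \subseteq A_I$ for each cell $b$
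of~$Y_I$. The sets $V_b \cap A_I$, for all cells of~$Z_I$, are to realize
$Z_I$ on~$A_I$. Viewing $Y_I$ as the quotient of $Z_I$ by
$Z_{\del I} = \sum_{J \subsetneq I} Z_J$, the following are to hold.
\begin{enumerate}
\item[(i)]
The induced map
$Y_I(q) \to (\Delta_I/\del\Delta_I) \otimes E_{\pi(q)} = E_{\pi(q)}[k]$ is a
quasi-isomorphism for all $q \in A_I$.
\item[(ii)]
No $V_b$ meets $D$, and $Y_I = Y_I(q)$ for some $q \in A_I$.
\item[(iii)]
The cells of $Y_I$ have degrees at most $a+d+1$.
\end{enumerate}

Suppose this has been done for the proper faces of~$I$. Let $P_I$ be the
finite poset of pairs $(p,X)$ in which $X$ is a subcomplex of $Z_{\del I}$
with labels $\preceq p$ and $X \to \del\Delta_I \otimes E_p$ is a
quasi-isomorphism. Filtering by $|J|$ and using~(i) shows that
$$
 \pi_I(q) = \bigl(\pi(q), Z_{\del I}(q)\bigr)
$$
lies in $P_I$ for all $q \in A_I$. The map $\pi_I$ is monotone
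for~$\preceq_k$. Set $E^I_{(p,X)} = \cone(X \to \Delta_I \otimes E_p)$. The
natural surjection $E^I_{(p,X)} \to E_p[k]$ has acyclic kernel, so $E^I$ has
height at most $a+k$.

If $k = 0$ then $(P_I,E^I) = (P,E)$ and hypothesis~(a) applies; otherwise
(b) applies. Either way $E^I$ has a model $Y_I$ along $\pi_I$ in degrees at
most $(a+k) + (d+1-k)$. Arrange (ii) using Lemma~\ref{l:adjust}, and attach
$Y_I$ to $Z_{\del I}$ using Lemma~\ref{l:attach}. This completes the
induction.

\medskip\noindent\emph{Step 2: finitely many types.}
For each pair $(P_I,E^I)$ that can arise, fix once and for all the template
given by Definition~\ref{d:length}. Then $Y_I$ is one of its finitely many
subcomplexes. Name each cell of $Y_I$ by $c(I)$ together with the
corresponding cell of that fixed template.

The \emph{type} of $I$ consists of $c(I)$ and the template $Z_I$ with its
named cells, the upsets being forgotten. It determines the types of the
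faces of~$I$. Conversely, $c(I)$ and the types of the proper faces determine
$(P_I,E^I)$, so they leave finitely many possibilities for the type of~$I$.
By induction on $|I| \leq d+1$, only finitely many types occur in all
of~$\cC$.

\medskip\noindent\emph{Step 3: the folded complex.}
Let $Y = \bigoplus_\tau Y_\tau$, with one copy $Y_\tau$ of $Y_I$ for each
type $\tau$ occurring in the tiling of~$\pi$. The boundary of a cell in
$Y_\tau$ is its boundary in~$Z_I$, with each face of $I$ replaced by its
type. Distinct faces have distinct color sets, so $Z_I$ embeds in~$Y$; hence
$\del^2 = 0$. The augmentations $\Delta_I \otimes E \to E$ make $Y$ a
template over~$E$. For a cell $b$ of $Y_\tau$, set
$$
 U_b = T \cup \bigcup_{I \text{ of type } \tau}
 \{q \in Q \mid r_I(q) \text{ exists and } b \in Y_I(r_I(q))\}.
$$
This is an upset because $r_I$ is monotone and its domain is an upset. These
upsets realize $Y$ because $r_I(q) \preceq r_J(q) \preceq q$ for
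$J \subseteq I$. No cells are present on $D$, where $\pi^*E$ is acyclic.

\medskip\noindent\emph{Step 4: the middle.}
Fix $q \in S$ and set $R = \{s \in S \mid s \preceq q\}$. Let $\Sigma$ be the
set of simplices $I$ such that $A_I$ meets~$R$, or equivalently
$r_I(q) \in R$. By~(ii), only these contribute cells at~$q$. They have
distinct color sets by Definition~\ref{d:tiling}.\ref{i:colors}, so $\Sigma$
is finite and no two of its members have been identified. Therefore
$$
 Y(q) = \bigoplus_{I \in \Sigma} Y_I(r_I(q)).
$$

For any module or complex $N$ over $R$, let
$C(N) = \bigoplus_{I \in \Sigma} N_{r_I(q)}[\,|I|-1\,]$ be the total complex
of simplicial chains, formed with the maps $N_{r_I(q)} \to N_{r_J(q)}$ for
$J \subseteq I$. The templates $Z_I$ factor $\phi$ as
$$
 Y(q) \to C(\pi^*E) \to E_{\pi(q)}.
$$
The first map is a quasi-isomorphism by~(i), after filtering by~$|I|$.

The second map is an instance of the augmentation $C(N) \to N_q$. If $N$ is
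the upset module generated by a point $s \in R$, then $C(N)$ is the chain
complex of the simplices with $s \preceq r_I(q)$, so the augmentation is a
quasi-isomorphism by Definition~\ref{d:tiling}.\ref{i:nerve}. Every
$R$-module has a resolution by direct sums of such modules. The functor $C$
is a bounded complex of exact functors that commute with direct sums. Hence
the augmentation is a quasi-isomorphism for every module, and so for every
bounded complex.

\medskip\noindent\emph{Step 5: the top.}
On $T$ all cells are present. Filter $Y$ by the number of vertices in a
type. The graded pieces are direct sums of the complexes $Y_\tau$, which by
(i) and~(ii) have no homology above degree $a+d$. Thus
$\cone(Y \to E_\hi)$ has no homology above degree $a+d+1$. Filling along $T$
gives a model in degrees at most $a+d+1$. Its template can be chosen to
depend only on the set of types that occur, so finitely many templates serve
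for all of~$\cC$.
\end{proof}

\section{Two parameters}\label{s:two}

\subsection{Tiling by strips}

\begin{prop}\label{p:plane}
For every finite poset $P$, the labelings of products of two chains with
values in $P$ form a class of length at most~$2$.
\end{prop}
\begin{proof}
By Lemma~\ref{l:adjust}.\ref{i:compact} it suffices to treat \emph{grids},
meaning products of two finite integer intervals. Use induction on~$|P|$,
which takes care of all labelings that omit a label. The image of a grid has
least and greatest elements, so assume that $P$ has $\lo$ and~$\hi$.
Theorem~\ref{t:fold} will be applied twice, with $d = 1$ and all orders
equal. Both times two tiles meet in a chain, so Lemma~\ref{l:chain} supplies
hypothesis~(b).

First consider labeled grids in which some row lies entirely in~$S$. Take
two tiles of different colors, namely the subgrids weakly below and weakly
above that row. An interval that meets both tiles meets the row, so this is
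a tiling. The lower tile omits the label $\hi$ and the upper tile
omits~$\lo$. Hence these labeled grids form a class of length at most~$2$.

Now take any labeled grid. Call an interval $[x,x']$ of column indices
\emph{passable} if $[x,x'] \times \{y\} \subseteq S$ for some~$y$.
Subintervals of passable intervals are passable. Choose intervals
$[x_i,x_i']$ greedily as follows, starting with the least passable
column~$x_1$.
\begin{itemize}
\item
Let $x_i'$ be maximal with $[x_i,x_i']$ passable.
\item
If $[x_i',x_i'+1]$ is passable, set $x_{i+1} = x_i'$. Otherwise let $x_{i+1}$
be the least passable column after~$x_i'$, and stop if there is none.
\end{itemize}
These intervals cover the passable columns, and they satisfy
$x_{i+1} \geq x_i'$ and $x_{i+1}' > x_i'$. Let $A_i$ be the full vertical
strip over $[x_i,x_i']$, colored by $i$ modulo~$3$. Only consecutive strips
can meet, and then they share one column. This gives
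Definition~\ref{d:tiling}.\ref{i:retract}.

If $s \preceq q$ lie in $S$ then the interval of columns from $s$ to $q$ is
passable. It therefore meets a nonempty consecutive run of strips. By the
rule for~$x_{i+1}$, any two consecutive strips in the run share a column
inside of that interval. So the complex in
Definition~\ref{d:tiling}.\ref{i:nerve} is a path.

Suppose further that $s \in A_i$ and that some $A_j$ with $j \geq i+3$ has a
point below~$q$. The column of $s$ is at most $x_i' \leq x_{i+1}$, and the
column of $q$ is at least $x_j \geq x_{i+2}' > x_{i+1}'$. Then
$[x_{i+1},x_{i+1}'+1]$ is passable, contrary to the choice of~$x_{i+1}'$.
This proves Definition~\ref{d:tiling}.\ref{i:colors}.

Each strip has a row in~$S$, so the first case supplies hypothesis~(a).
\end{proof}

\subsection{Syzygy theorem in two parameters}

By Example~\ref{e:height}, Proposition~\ref{p:plane} gives length $3$ for all
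tame modules and length $2$ for those with injective structure maps. A
filtration saves one step in general. It relies on the following property of
the plane.

\begin{lemma}\label{l:corner}
Fix a labeling $\pi: Q \to P$ of a product of two chains and a linear
extension $p_1,\dots,p_m$ of~$P$. Let $D_j = \pi^{-1}\{p_1,\dots,p_j\}$, and
let $C_j \subseteq D_j$ be the downset of points below some point
of~$\pi^{-1}(p_j)$. Every connected component of the poset $D_j \minus C_j$
is downward directed.
\end{lemma}
\begin{proof}
First, if $q,q' \in D_j \minus C_j$ have an upper bound $s \in D_j$, then
$q \wedge q' \notin C_j$. To see this, assume $q = (x,y')$ and $q' = (x',y)$
with $x < x'$ and $y < y'$, the comparable case being trivial. Suppose
$(x,y) \preceq s'$ with $\pi(s') = p_j$. Neither $q$ nor $q'$ lies
below~$s'$, which forces $s' \preceq (x',y') \preceq s$. Thus
$\pi(s) \succeq p_j$. Since $s \in D_j$, this means $\pi(s) = p_j$, so
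$q \in C_j$, a contradiction.

It follows that having a common lower bound in $D_j \minus C_j$ is a
transitive relation, because any two points of $D_j \minus C_j$ below a third
have their meet in $D_j \minus C_j$. Its classes are the connected
components.
\end{proof}

\begin{thm}[Syzygy theorem in two parameters]\label{t:two}
Let $Q$ be a subposet of a product of two chains, such as $\RR^2$ or~$\ZZ^2$.
Every tame $Q$-module has a finite upset resolution and a finite downset
resolution, each of length at most~$2$.
\end{thm}
\begin{proof}
By duality it suffices to treat upset resolutions. These restrict to
subposets, so by Lemma~\ref{l:extend} assume $Q$ is a product of two chains.

Call a complex or a map \emph{encoded} if it is the pullback of one along
some labeling. Finitely many encoded maps can be encoded simultaneously: take
the product of their labelings, and give its image the order generated by
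the relations in~$Q$. Thus kernels, images, fiber products, and cones of
encoded maps are encoded.

Write $M = \pi^*H$ and use the notation of Lemma~\ref{l:corner}. Set
$V_j = H_{p_j}$ and $W_j = Q \minus D_j$. The structure maps of $H$ give
encoded homomorphisms $\rho_j: M \to V_j \otimes \kk[C_j]$, and $\rho_j$ is
bijective at points labeled~$p_j$. The submodules
$M^j = \bigcap_{i > j} \ker\rho_i$ therefore filter $M$ from $M^0 = 0$ to
$M^m = M$, and $M^j$ vanishes on~$W_j$. Let
$K \subseteq V_j \otimes \kk[Q]$ be the preimage of $\rho_j(M^j)$. There is an
exact sequence
$$
 0 \to B \to K \to M^j/M^{j-1} \to 0,
 \qquad B = V_j \otimes \kk[Q \minus C_j].
$$

The claim, proved by induction on~$j$, is that $M^j$ has a finite upset
resolution of length at most~$2$ with encoded augmentation, all of whose
upsets contain~$W_j$. Let $F$ be such a resolution of $M^{j-1}$, and set
$N = \cone(F \to M^j)$. It is enough to make $N$ acyclic by attaching cells
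of degree at most $2$ whose upsets contain~$W_j$. This takes three rounds.

\medskip\noindent\emph{Resolving $K$.}
The map $N \to M^j/M^{j-1}$ is a surjective quasi-isomorphism. Hence the
fiber product $\widetilde N$ of $N$ and $K$ over $M^j/M^{j-1}$ is
quasi-isomorphic to~$K$, and it sits in an exact sequence
$$
 0 \to B \to \widetilde N \to N \to 0.
$$
Encode this sequence. The structure maps of $K$ are injective, so the complex
encoding $\widetilde N$ has height~$0$. The whole sequence is constant
on~$W_j$, so the labeling can be altered to send $W_j$ to its greatest label
without changing the pullback. Proposition~\ref{p:plane} gives a model $G$ of
$\widetilde N$ in degrees at most~$2$. By
Lemma~\ref{l:adjust}.\ref{i:saturate} its upsets may be assumed to
contain~$W_j$.

Attach $G$ along $G \to \widetilde N \to N$, refining the labeling as in
Lemma~\ref{l:attach}. The new cone is $N' = \cone(G \to N)$. It is the
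quotient of the acyclic complex $\cone(G \to \widetilde N)$ by~$B$, so its
only homology is $H_1(N') \cong B$.

\medskip\noindent\emph{Removing $B$ on $D_j$.}
By Lemma~\ref{l:corner}, the current labeling has a least value on each
component of $D_j \minus C_j$. For each value $\ell$ that arises in this way,
let $U_\ell$ be the union of $W_j$ with the components whose least value
is~$\ell$. This is an upset on which all labels are $\succeq \ell$. Attach
cells of degree~$1$, with label $\ell$ and upset~$U_\ell$, for a basis of
$H_1(N')_\ell \cong V_j$.

On $C_j$ none of these cells is present, and $N'$ is acyclic. At a point of
$D_j \minus C_j$ the cells for exactly one $\ell$ are present. They map to a
basis of $H_1(N')$ there, because the structure maps of $B$ are identities
outside of~$C_j$. The cone is now acyclic on all of~$D_j$.

\medskip\noindent\emph{Filling along $W_j$.}
If $W_j$ is nonempty, then on $W_j$ the label is constant and all cells are
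present. The cone there is quasi-isomorphic to that of a map
$V_j^{\oplus r}[1] \to V_j[1]$, where $r$ is the number of values~$\ell$. Its
homology lies in degrees $1$ and~$2$. Filling along $W_j$ completes the
induction.
\end{proof}

Theorem~\ref{t:two} covers every real polyhedral group of rank~$2$ with
closed positive cone, and every discrete one of rank~$2$ whose positive cone
consists of the lattice points in such a cone.

\section{Any number of parameters}\label{s:n}

\subsection{Columns}

Fix $n \geq 2$. Give $\RR^n$ the coordinates $(u,t)$, where
$$
 u = (x_1 - x_n,\dots,x_{n-1} - x_n)
 \quad\text{and}\quad
 t = (x_1 + \dots + x_n)/n.
$$
The quantity $\|u\| = \max_i (t - x_i)$ depends only on~$u$. It is
subadditive and positively homogeneous, though not symmetric in general, and
$|u|/n \leq \|u\| \leq 2|u|$, where $|u| = \max_i |u_i|$. For $L > 0$ define
$$
 (u,t) \leq_L (u',t') \iff t' - t \geq L\,\|u' - u\|.
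$$
This is the componentwise order in the coordinates $y_i = t + L(x_i - t)$. It
is the usual order when $L = 1$, and its cone narrows as $L$ increases.

A \emph{box} is a product $B \subseteq \RR^{n-1}$ of compact intervals, some
of which may be points. The \emph{column} over $B$ is $B \times \RR$. Since
$y_i - y_n = Lu_i$, every column is closed under joins and meets
for~$\leq_L$. Its points below a given $q \in \RR^n$ form a nonempty,
topologically closed set that is closed under joins and bounded above, so
they have a greatest element.

\begin{prop}\label{p:columns}
Fix $0 < K < L$, an integer $d \geq 0$, and a finite poset~$P$. The
$\leq_K$-monotone maps to $P$ from columns over boxes of dimension at
most~$d$, viewed as labelings for~$\leq_L$, form a class of length at most
$d+1$.
\end{prop}
\begin{proof}
Use induction on $d$ and then on~$|P|$, for all pairs $K < L$ at once. The
case $d = 0$ is Lemma~\ref{l:chain}. By induction it remains to treat
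surjective labelings $\pi$ of columns over boxes $B_0$ of dimension exactly
$d \geq 1$. Then $P$ has $\lo$ and~$\hi$. Assume $\lo \neq \hi$, since
otherwise one filling suffices.

\medskip\noindent\emph{Step 1: split columns.}
Call a $\leq_K$-monotone labeling of a column $B \times \RR$ \emph{split} if
it takes a constant value $p \neq \lo,\hi$ on some section
$B \times \{t_0\}$. The claim is that split labelings with $\dim B \leq d$
form a class of length at most $d+1$, for any pair $K < L$.

Let $\pi^-$ agree with $\pi$ for $t \leq t_0$ and equal $p$ for $t \geq t_0$.
Define $\pi^+$ the other way around. Both are $\leq_K$-monotone, because the
segment joining comparable points on opposite sides of the section crosses
it at a point between them in the order. The first has labels $\preceq p$ and
the second has labels $\succeq p$, so induction on $|P|$ applies to both.

Given $E$ of height at most $a$, take a model $Y^-$ along $\pi^-$ with all
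cells present for $t \geq t_0$ (Lemma~\ref{l:adjust}.\ref{i:saturate}). By
Example~\ref{e:cone}, the complex $\cone(Y^- \to E)$ over the labels
$\succeq p$ has height at most $a$ and is acyclic at~$p$. Take a model $Y^+$
of it along $\pi^+$ with no cells present for $t \leq t_0$
(Lemma~\ref{l:adjust}.\ref{i:trim}). Attaching $Y^+$ to $Y^-$ gives a model
along $\pi$ in degrees at most $a+d+1$. Only finitely many templates arise,
which proves the claim.

\medskip\noindent\emph{Step 2: thickness.}
Return to a surjective labeling of $B_0 \times \RR$. Set
$$
 f(u) = \sup\{t \mid \pi(u,t) = \lo\},\quad
 h(u) = \inf\{t \mid \pi(u,t) = \hi\},\quad
 g = h - f \geq 0.
$$
Monotonicity for $\leq_K$ makes $f$ finite and gives
$f(u) \leq f(u') + K\|u - u'\|$; the same holds for~$h$. In particular,
$|g(u) - g(u')| \leq 4K|u - u'|$.

If $(u',t') \leq_L (u,t)$ both lie in~$S$, then
$$
 L\|u - u'\| \leq h(u) - f(u') \leq \min\{g(u),g(u')\} + K\|u - u'\|.
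$$
Consequently
\begin{equation}\label{eq:near}
 |u - u'| \leq \frac{n}{L-K}\,\min\{g(u),g(u')\}.
\end{equation}

\medskip\noindent\emph{Step 3: tiles.}
Let $\theta = 1/(5K|P|)$, and write $w(B)$ for the longest side length of a
box. Call $B$ \emph{small} if $w(B) \leq \theta \min_B g$. Starting
from~$B_0$, cut each box that is not small into two closed boxes, by a
hyperplane through the middle third of a longest side and perpendicular to
that side. Continue indefinitely, choosing the coordinates of the cuts to be
pairwise distinct. Call the small boxes so obtained \emph{leaves}. They have
disjoint relative interiors, and $g > 0$ on each.

If $B'$ is not small and $u \in B'$, then
$w(B') > \theta\bigl(g(u) - 4Kw(B')\bigr)$, so $w(B') > \theta g(u)/2$. Side
lengths tend to $0$ along any infinite nested sequence of the boxes.
Therefore every $u$ with $g(u) > 0$ lies in a leaf. Moreover, if
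$R_1,\dots,R_d$ are the positive side lengths of~$B_0$, then the
corresponding side lengths $w_i(B)$ of a leaf $B$ satisfy
\begin{equation}\label{eq:sides}
 \min\{R_i,\ \theta g(u)/6\} \leq w_i(B) \leq \theta g(u)
 \quad\text{for all } u \in B.
\end{equation}
The lower bound comes from the last cut in direction~$i$, if there was one.

The tiles are the columns over the leaves, together with the vertical lines
over the zeros of~$g$. Each such line is disjoint from all other tiles.

The column over a leaf $B$ is split. Indeed, fix $u_0 \in B$. The vertical
line over $u_0$ contains an open interval of length at least $g(u_0)/|P|$
with a constant label other than $\lo$ and~$\hi$. Let $t_0$ be its midpoint,
and set $\delta = 2Kw(B) < g(u_0)/(2|P|)$. Then
$(u_0,t_0-\delta) \leq_K (u,t_0) \leq_K (u_0,t_0+\delta)$ for all $u \in B$.

\medskip\noindent\emph{Step 4: the tiling conditions.}
Suppose $k+1$ leaves have a common point. In the binary tree of boxes they
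have $k$ distinct branching ancestors. The cut at each of these separates two
of the leaves and hence contains the intersection of all of them. Parallel
cuts are disjoint, so these $k$ cuts have distinct directions. Thus
$k \leq d$, and the intersection is a box of dimension at most $d-k$. This
gives Definition~\ref{d:tiling}.\ref{i:retract}.

Let $s \leq_L q$ lie in~$S$. The interval $[s,q]$ in the column projects to a
compact convex subset $X \subseteq B_0$. By~\eqref{eq:near}, either $X$ is a
single zero of $g$, or $g > 0$ on~$X$. In the first case exactly one tile
meets $[s,q]$. In the second, $X$ is covered by the leaves, and only finitely
many meet it by~\eqref{eq:sides}. The nerve of a finite family of compact
convex sets is homotopy equivalent to their union
\cite[\S10]{Bjo95}. Applying this to the sets $B \cap X$ gives
Definition~\ref{d:tiling}.\ref{i:nerve}.

Say that two tiles \emph{conflict} if both meet $\{s \in S \mid s \leq_L q\}$
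for some $q \in S$. By~\eqref{eq:near}, the vertical lines have no conflicts.
Fix a leaf $B$ and a point $u \in B$. The Lipschitz bound on~$g$, with
\eqref{eq:near} and~\eqref{eq:sides}, shows that the values of $g$ on any
conflicting leaf are within a bounded factor of~$g(u)$. So there is a
constant $C \geq 1$, depending only on $n$, $K$, $L$, and~$|P|$, such that
every conflicting leaf lies within distance $Cg(u)$ of $u$ and has sides at
least $\min\{R_i, g(u)/C\}$. Comparing volumes inside of $B_0$ bounds the
number of conflicting leaves by $(2C^2)^d$. Greedy coloring now gives
Definition~\ref{d:tiling}.\ref{i:colors}, with $\kappa$ independent of $\pi$
and~$B_0$.

\medskip\noindent\emph{Step 5: folding.}
Choose $K = L_0 < L_1 < \dots < L_{d+1} = L$, and let $\preceq_k$ be
$\leq_{L_k}$. Hypothesis~(a) of Theorem~\ref{t:fold} holds by Step~1 for the
pair $K < L_1$, together with Lemma~\ref{l:chain}. Hypothesis~(b) holds by
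induction on $d$ for the pair $L_k < L_{k+1}$, since $k+1$ tiles meet in a
column over a box of dimension at most $d-k$.
\end{proof}

\subsection{Syzygy theorem in $n$ parameters}

\begin{thm}[Syzygy theorem for a narrowed cone]\label{t:n}
Fix a real vector space $Q$ of dimension~$n$, partially ordered by a convex
cone~$\gamma$. Let $\lambda$ be the cone generated by any basis of $Q$ lying
in the interior of~$\gamma$. The following hold for every tame module $M$
over $(Q,\gamma)$, viewed as a module over $(Q,\lambda)$.
\begin{enumerate}
\item\label{i:general}
It has finite upset and downset resolutions of length at most $n+1$. If
$M \cong \pi^*H$, then the number of summands is bounded in terms of $H$ and
the two cones, independently of~$\pi$.
\item
If all structure maps of $M$ are injective, then it has a finite upset
resolution of length at most~$n$.
\item\label{i:refine}
Every finite upset resolution of $M$ over $(Q,\gamma)$ receives a
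quasi-isomorphism from a finite upset resolution over $(Q,\lambda)$ of length
at most $n+1$.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{l:chain} covers $n \leq 1$. Otherwise use the given basis to
identify $\lambda$ with the cone of~$\leq_1$. The generators of the cone of
$\leq_K$ vary continuously with~$K$, so that cone lies in $\gamma$ for some
$K < 1$. Apply Proposition~\ref{p:columns} with $L = 1$ and $d = n-1$, and
exhaust $Q$ by columns using Lemma~\ref{l:adjust}.\ref{i:compact}. This shows
that the $\gamma$-monotone maps $Q \to P$, viewed as labelings of
$(Q,\lambda)$, form a class of length at most~$n$.

Now use Example~\ref{e:height}. For the first claim take $E = H$, of height
at most~$1$; the downset statement is dual. For the second, give the image of
$\pi$ the order generated by the relations in $(Q,\gamma)$, so that $H$ has
height~$0$. For the third, label each point by the set of summands of the
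given resolution that are nonzero there. The resolution is pulled back from a
complex of height at most $1$ over the image of this labeling.
\end{proof}

The statement in the Introduction is the case $\gamma = \RR^n_+$ and
$\lambda = A\RR^n_+$. The theorem can also be read with $\lambda = \RR^n_+$:
no change of parameters is needed for a module whose encoding remains
monotone for a slightly wider cone. Here is one consequence.

\begin{cor}
A tame $\ZZ^n$-module supported in a slab
$\alpha \leq x_1 + \dots + x_n \leq \beta$ has finite upset and downset
resolutions over $\ZZ^n$ of length at most $n+1$.
\end{cor}
\begin{proof}
Give the points below and above the slab new least and greatest labels, both
carrying the zero vector space. For $K < 1$ close to~$1$, every integer
vector in the cone of $\leq_K$ with coordinate sum at most $\beta - \alpha$
has nonnegative entries. The labeling of $\ZZ^n$ is therefore
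$\leq_K$-monotone. Extend the module to $(\RR^n,\leq_K)$ by
Lemma~\ref{l:extend}, apply Theorem~\ref{t:n}.\ref{i:general}, and restrict
to~$\ZZ^n$.
\end{proof}

\subsection{Sharpness}

The cells of degree $n+1$ fill cycles created by folding. They cannot always
be avoided when a given resolution is to be refined.

\begin{thm}\label{t:sharp}
Let $\kk$ have characteristic~$0$, let $n \geq 2$, and let $0 < K \leq L$.
There is a finite upset resolution $E$ of a downset module over
$(\RR^n,\leq_K)$ that receives no quasi-isomorphism from a finite upset
resolution over $(\RR^n,\leq_L)$ of length at most~$n$. In particular, the
bound in Theorem~\ref{t:n}.\ref{i:refine} is optimal.
\end{thm}
\begin{proof}
Set $d = n-1$ and $T = \{t > Ld\}$. For $q \in \RR^n$, let
$\Lambda(q) = \{v \in \ZZ^d \mid (v,0) \leq_K q\}$. If $q = (u,t) \notin T$,
then $\Lambda(q)$ lies within distance $r = nLd/K$ of~$u$. Fix an integer
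$N > 4r$.

Let $E$ be the augmented chain complex of the full simplex on the vertex set
$(\ZZ/N)^d$, with each subset $s$ placed in degree~$|s|$. Give $s$ the upset
$$
 U_s = T \cup \{q \mid s \subseteq \Lambda(q) \bmod N\}.
$$
Each $E(q)$ is the augmented chain complex of a possibly empty simplex, so $E$
resolves the downset module of
$\{q \notin T \mid \Lambda(q) = \varnothing\}$. Define a linear functional
$\omega$ on $E_n$ as follows. If $s$ lifts to a subset of $\ZZ^d$ of diameter
at most $2r$, then the lift is unique up to translation, and $\omega(s)$ is
the signed volume of the $d$-simplex it spans. Otherwise $\omega(s) = 0$.

Suppose $\psi: F \to E$ is a quasi-isomorphism with $F$ as in the statement.
Since $\RR^n$ is directed, the $F(q)$ are subcomplexes of a greatest one,
again written~$F$, and $\psi$ is induced by a single linear map. This
greatest complex is acyclic, so $\del$ is injective on~$F_n$. Hence
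$\omega\psi = \eta\del$ on $F_n$ for some linear functional~$\eta$. There is
also a least $F(q)$, attained where $t < 0$. It contains a chain
$z_\varnothing$ of degree~$0$ that $\psi$ sends to the empty simplex.

For each face $\sigma$ of the unit cubical subdivision of~$\RR^d$, let
$q_\sigma$ be the point whose $u$-coordinate is the center of $\sigma$ and
whose $t$-coordinate is $L\dim\sigma$. Then $q_\sigma \leq_L q_\tau$ for
$\sigma \subseteq \tau$, and every $F(q_\sigma)$ is acyclic. Fix a contraction
of each of the finitely many acyclic subcomplexes of~$F$. Use these to
construct, by induction on dimension, chains $z_\sigma \in F(q_\sigma)$ of
degree $1 + \dim\sigma$ with $\del z_\sigma = z_{\del\sigma}$, where
$\del\sigma$ is the augmented cubical boundary. The $z_\sigma$ take only
finitely many values. Summing over the unit $d$-cubes in $[0,R]^d$ gives
\begin{equation}\label{eq:stokes}
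 \sum_\sigma \omega\psi(z_\sigma) = \eta\bigl(z_{\del[0,R]^d}\bigr).
\end{equation}
Choose a $\QQ$-linear map $\rho: \kk \to \QQ$ with $\rho(1) = 1$. The right
side of~\eqref{eq:stokes} is a sum of $2dR^{d-1}$ terms from a finite set, so
its image under $\rho$ is $O(R^{d-1})$.

On the left side, $\psi(z_\sigma)$ lifts uniquely to a simplicial chain with
vertices in $\Lambda(q_\sigma)$, compatibly with boundaries. Applying $\rho$
to coefficients gives an augmentation-preserving chain map $c$ from cubical
chains to rational polyhedral chains in~$\RR^d$. Each $c(\sigma)$ has
boundedly many simplices, with bounded coefficients, and lies in the convex
hull of $\sigma \cup \Lambda(q_\sigma)$. These convex hulls are acyclic and
increase with~$\sigma$, so $c$ is chain homotopic to the inclusion by a
homotopy carried by them. It follows that the multiplicity of
$\sum_\sigma c(\sigma)$, which is uniformly bounded, agrees almost everywhere
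with the indicator function of $[0,R]^d$ outside of a bounded distance from
the boundary. The left side of~\eqref{eq:stokes} therefore has image
$R^d + O(R^{d-1})$ under~$\rho$. This is a contradiction for large~$R$.
\end{proof}

Taking $n = 2$ and $K = L$ shows that Proposition~\ref{p:plane} is also
optimal in characteristic~$0$. The resolutions of length $2$ in
Theorem~\ref{t:two} thus cannot in general be made to refine a prescribed
resolution.

\begin{thebibliography}{BOOS22}

\bibitem[AP98]{AP98}
J.~Anderson and I.~Putnam, \emph{Topological invariants for substitution
tilings and their associated $C^*$-algebras}, Ergodic Theory Dynam. Systems
\textbf{18} (1998), 509--537.

\bibitem[Aok26]{Aok26}
T.~Aoki, \emph{Interval endomorphism algebras of posets: Reedy structure,
combinatorics, and homological theory}, arXiv:2609.15927.

\bibitem[Bj\"o95]{Bjo95}
A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics,
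Elsevier, 1995, 1819--1872.

\bibitem[BBH23]{BBH}
B.~Blanchette, T.~Br\"ustle, and E.~Hanson, \emph{Exact structures for
persistence modules}, arXiv:2308.01790.

\bibitem[BDHS25]{BDHS}
B.~Blanchette, J.~Desrochers, E.~Hanson, and L.~Scoccola,
\emph{Stabilization of the spread-global dimension}, arXiv:2506.01828.

\bibitem[BOOS22]{BOOS}
M.~Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola, \emph{On the bottleneck
stability of rank decompositions of multi-parameter persistence modules},
arXiv:2208.00300.

\bibitem[GM23]{GM23}
N.~Geist and E.~Miller, \emph{Global dimension of real-exponent polynomial
rings}, Algebra Number Theory \textbf{17} (2023), no.~10; arXiv:2109.04924.

\bibitem[KS17]{KS17}
M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal sheaf
theory}, arXiv:1705.00955v3.

\bibitem[LW15]{LW15}
M.~Lesnick and M.~Wright, \emph{Interactive visualization of 2-D persistence
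modules}, arXiv:1512.00180.

\bibitem[Mil17]{Mil17}
E.~Miller, \emph{Data structures for real multiparameter persistence
modules}, arXiv:1709.08155.

\bibitem[Mil19]{Mil19}
E.~Miller, \emph{Modules over posets: commutative and homological algebra},
arXiv:1908.09750.

\bibitem[Mil20a]{Mil20a}
E.~Miller, \emph{Homological algebra of modules over posets},
arXiv:2008.00063.

\bibitem[Mil20b]{Mil20b}
E.~Miller, \emph{Essential graded algebra over polynomial rings with real
exponents}, arXiv:2008.03819.

\bibitem[Seg68]{Seg68}
G.~Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES
\textbf{34} (1968), 105--112.

\bibitem[Sim90]{Sim90}
I.~Simon, \emph{Factorization forests of finite height}, Theoret. Comput.
Sci. \textbf{72} (1990), 65--94.

\bibitem[Whi34]{Whi34}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in
closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

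\end{thebibliography}

\end{document}
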